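\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}
\usepackage[margin=3.25 cm]{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Ld}{\mathcal{L}^d}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\ub}{\overline{u}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Anisotropic higher-order phase transitions: a short proof]{A short proof of the sharp-interface limit for anisotropic higher-order phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
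Brusca, Donati, and Trifone proved that the functionals
\[
\int_\Omega \Bigl[\frac{1}{\e}W(u)+\sum_{\ell=1}^{k}q_\ell\e^{2\ell-1}|\nabla^{(\ell)}u|_\ell^2\Bigr]\,dx,
\]
with arbitrary tensor norms and possibly negative coefficients $q_1,\dots,q_{k-1}$, $\Gamma$-converge to an anisotropic perimeter. We give a short, self-contained proof of this theorem, under the same hypotheses and for the whole range of coefficients. Interpolation and compactness both follow from a two-well Poincar\'e inequality on a cube, which comes down to the factorization $p^2-1=(p-1)(p+1)$ for polynomials. The lower and the upper bound both follow from one covering of the interface by balls. Neither the one-dimensional theory nor approximation by polyhedra is needed.
\end{abstract}
\maketitle

\section{Introduction}

The recent paper \cite{BDT} by Brusca, Donati, and Trifone identifies the sharp-interface limit of the energies
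\begin{equation}\label{functionals}
F_\e(u,\Omega):=\int_\Omega \Bigl[\frac{1}{\e}W(u)+\sum_{\ell=1}^{k}q_\ell\e^{2\ell-1}|\nabla^{(\ell)}u|_\ell^2\Bigr]\,dx,\qquad u\in H^k(\Omega),
\end{equation}
extended by $+\infty$ to the rest of $L^2(\Omega)$. Here $d\ge1$ and $k\geq2$ are integers, and $\Omega\subset\Rd$ is bounded and open with $C^1$ boundary. The top coefficient is $q_k=1$, the others may have either sign, and each $|\cdot|_\ell$ is an arbitrary norm on symmetric $\ell$-tensors. The potential $W\colon\R\to[0,+\infty)$ is continuous and subject to the conditions
\begin{itemize}
\item[(H1)] $W^{-1}(0)=\{-1,1\}$;
\item[(H2)] $W(s)\geq(|s|-1)^2$ for all $s\in\R$;
\item[(H3)] $W(s)\leq W(t)+1$ whenever $|s|\leq|t|$.
\end{itemize}

The first-order model goes back to Modica and Mortola \cite{MM}. A single perturbation of order two was treated by Fonseca and Mantegazza \cite{FM}, and one of any order by Brusca, Donati, and Solci \cite{BDS}. Negative coefficients were handled for $k=2$ by Chermisi, Dal Maso, Fonseca, and Leoni \cite{CDFL} and by Cicalese, Spadaro, and Zeppieri \cite{CSZ}. Brazke, G\"otzmann, and Kn\"upfer \cite{BGK} considered a negative term of order $k-1$ in dimension one.

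The argument of \cite{BDT} has four separate parts. An interpolation inequality is proved on intervals and then averaged over all directions. Compactness is derived from the one-dimensional theorem of \cite{BDS} through a slicing criterion. The lower bound is a blow-up on rounded cubes, which requires the interpolation inequality to hold uniformly on a family of boundary layers. The upper bound is built for half-spaces, patched along the edges of polyhedra, and extended by density. Slicing is also the route to interpolation and compactness in the recent non-local theory of Braides and Picerni \cite{BP}.

In this paper we reprove the three main theorems of \cite{BDT} from two statements: Lemma \ref{twowell} replaces the first two parts, and Proposition \ref{covering} the last two. Apart from textbook facts on Sobolev and $BV$ functions, everything is proved below. We begin with the interpolation inequality.

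\begin{theorem}\label{interpolation}
Assume {\rm(H2)}. For each $\ell\in\{1,\dots,k-1\}$ there is a constant $q^*_\ell>0$ with the following property. Given a bounded open set $\Omega\subset\Rd$ with $C^1$ boundary and $q<q_\ell^*$, there is $\e_0>0$ such that
\[
q\e^{2\ell}\int_\Omega|\nabla^{(\ell)}u|_\ell^2\,dx\leq\int_\Omega\Bigl[W(u)+\e^{2k}|\nabla^{(k)}u|_k^2\Bigr]\,dx
\]
for all $\e\in(0,\e_0)$ and $u\in H^k(\Omega)$.
\end{theorem}

From now on, $q_1^*,\dots,q_{k-1}^*$ are \emph{any} positive constants with this property. They may be those of \cite{BDT} or the optimal ones, and need not be those produced by our proof. With $\mathcal N:=\{\ell\in\{1,\dots,k-1\}:q_\ell\leq0\}$, the hypothesis of \cite{BDT} on the coefficients reads
\begin{itemize}
\item[(Q)] either $\mathcal N=\emptyset$, or there are $\alpha_\ell>0$ with $\sum_{\ell\in\mathcal N}\alpha_\ell=1$ and $q_\ell>-\alpha_\ell q_\ell^*$ for all $\ell\in\mathcal N$.
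\end{itemize}

\begin{theorem}\label{compactness}
Let $\Omega\subset\Rd$ be bounded and open with $C^1$ boundary, and assume {\rm(H2)} and {\rm(Q)}. If $\e_n\to0^+$ and $\sup_nF_{\e_n}(u_n,\Omega)<+\infty$, then a subsequence of $\{u_n\}_n$ converges in $L^2(\Omega)$ to a function in $BV(\Omega;\{-1,1\})$.
\end{theorem}

Both theorems come from the same observation: on a cube of side $\e$, the energy controls the full $H^k$ distance of $u$ from one of the two wells. Summing over a grid bounds the intermediate derivatives. Comparing the wells selected by adjacent cubes bounds the perimeter. Estimates of this kind for gradients are known in elasticity as multiwell rigidity \cite{CC,DF}, and the passage from rigidity on small cubes to compactness is modelled on Friesecke, James, and M\"uller \cite{FJM}. The scalar estimate needed here is elementary.

To describe the limit, choose for each $\nu\in\Sd$ an open unit cube $Q^\nu$ centred at $0$ and having $\nu$ as a normal to one of its faces. Fix $\ub\in H^k_{\rm loc}(\R)$ with $|\ub|\leq1$ and $\ub(t)=\sgn t$ for $|t|\geq1/8$, and put $\ub^\nu_\e(x):=\ub(x\cdot\nu/\e)$. For a bounded open set $U$ and $b\in H^k(U)$, let
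\begin{equation}\label{dirichlet}
m_\e(b,U):=\inf\bigl\{F_\e(v,U):v\in H^k(U),\ v=b\text{ outside a compact subset of }U\bigr\}.
\end{equation}
In this notation, the surface energy density of \cite{BDT} is
\begin{equation}\label{density}
g(\nu):=\inf_{0<\e<1}m_\e(\ub^\nu_\e,Q^\nu).
\end{equation}
The main result is \cite[Theorem 1.3]{BDT}.

\begin{theorem}\label{main}
Let $\Omega\subset\Rd$ be bounded and open with $C^1$ boundary, and assume {\rm(H1)--(H3)} and {\rm(Q)}. As $\e\to0$, the functionals $F_\e(\cdot,\Omega)$ $\Gamma$-converge in $L^2(\Omega)$ to
\[
F_0(u,\Omega):=\begin{cases}\displaystyle\int_{\partial^*\!A\cap\Omega}g(\nu_A)\,d\Hd&\text{if }u=2\chi_A-1\in BV(\Omega;\{-1,1\}),\\
+\infty&\text{otherwise},\end{cases}
\]
where $\partial^*\!A$ is the reduced boundary of $A$ and $\nu_A$ its inner normal. The function $g$ is continuous and strictly positive.
\end{theorem}

For the proof, we show that for \emph{any} sequence $u_n\to u$ of bounded energy there are disjoint balls $B^1,\dots,B^N$, covering most of the interface, such that $\sum_i m_{\e_n}(u_n,B^i)$ is close to $F_0(u,\Omega)$. Since $u_n$ competes in each of these minimum problems, the lower bound follows. Replacing a crude approximation of $u$ by almost minimizers in the balls gives the upper bound. The negative terms cause no trouble, because removing the closed balls from $\Omega$ leaves a $C^1$ set, to which Theorem \ref{interpolation} applies directly.

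Recovering an energy from Dirichlet problems on small sets is an idea of Dal Maso and Modica \cite{DM} and of Bouchitt\'e, Fonseca, and Mascarenhas \cite{BFM}; see also \cite{AM}, and \cite{Marziani,Donnarumma} for related work on phase transitions of first and second order. We use the idea at fixed $\e$, so that no abstract $\Gamma$-limit or representation theorem is involved. It is combined with blow-up in the spirit of Fonseca and M\"uller \cite{FonsecaMuller} and with De Giorgi's choice of a good layer \cite{DG}, in the form used in \cite{CDFL,BDT}. A Vitali covering by balls also serves for the lower bound in \cite{SV}.

As by-products we obtain the interpolation inequality on cubes and the periodic formula for $g$, both left open in \cite{BDT} (Remarks \ref{cubes} and \ref{periodic}). If (H2) and (H3) are relaxed to $W(s)\geq\alpha(|s|-1)^2$ and $W(s)\leq\beta W(t)+\beta$, with $\alpha,\beta>0$, only the constants in the proofs change.

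\section{Notation and preliminaries}

Here we fix the notation and state the standard results that we use.

\smallskip
\textbf{Notation.} We write $B_r(x)$ for the open ball, $B_r:=B_r(0)$, and $\omega$ for the measure of the unit ball of $\R^{d-1}$, with $\omega=1$ if $d=1$. We set $u_0^\nu(x):=\sgn(x\cdot\nu)$ and
\[
\Omega_\e:=\{x\in\Omega:\dist(x,\partial\Omega)>\sqrt d\,\e\}.
\]
Besides $F_\e$, we use the non-negative energies
\begin{gather*}
D^\ell_\e(u,U):=\e^{2\ell-1}\int_U|\nabla^{(\ell)}u|_\ell^2\,dx,\qquad
E_\e(u,U):=\frac1\e\int_UW(u)\,dx+D^k_\e(u,U),\\
G_\e(u,U):=E_\e(u,U)+\sum_{\ell=1}^{k-1}D^\ell_\e(u,U).
\end{gather*}
The letter $C$ stands for constants depending only on $d$, $k$, the norms, $W$, the coefficients, and $\ub$. A subscript indicates any further dependence. In particular $|F_\e|\leq CG_\e$.

\smallskip
\textbf{Minimum problems.} A change of variables gives, for $x\in\Rd$ and $r>0$,
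\begin{equation}\label{scaling}
m_{r\e}\bigl(b(\tfrac{\cdot-x}{r}),x+rU\bigr)=r^{d-1}m_\e(b,U).
\end{equation}
If $G_\e(b,U)<+\infty$ and $U_1,\dots,U_N$ are disjoint open subsets of $U$, competitors on the sets $U_i$ can be pasted into $b$. Hence
\begin{equation}\label{pasting}
m_\e(b,U)\leq\sum_{i=1}^N m_\e(b,U_i)+CG_\e\Bigl(b,U\setminus\bigcup_{i=1}^N U_i\Bigr).
\end{equation}
Let $\pi^\nu$ be the orthogonal projection onto $\nu^\perp$. By (H1) and Fubini's theorem,
\begin{equation}\label{profile}
G_\e(\ub^\nu_\e,U)\leq C\,\Hd\bigl(\pi^\nu(U\cap\{|x\cdot\nu|<\e/8\})\bigr)\qquad\text{for $U$ open}.
\end{equation}

\smallskip
\textbf{Sets of finite perimeter.} We rely on the following facts from \cite{AFP}.

\begin{theorem}\label{bv}
Let $\Omega$ be bounded and open, let $u=2\chi_A-1\in BV(\Omega;\{-1,1\})$, and let $\sigma$ be the restriction of $\Hd$ to $\partial^*\!A\cap\Omega$. Then $|Du|=2\sigma$ and the following hold.
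\begin{itemize}
\item[(a)] For $\sigma$-a.e.\ $x$, $r^{-d}\int_{B_r}|u(x+y)-u_0^{\nu_A(x)}(y)|^2\,dy\to0$ as $r\to0$.
\item[(b)] Let $\lambda$ be a finite positive Borel measure on $\Omega$, and let $f$ be the density of its absolutely continuous part with respect to $\sigma$. For $\sigma$-a.e.\ $x$, $r^{1-d}\lambda(B_r(x))\to\omega f(x)<+\infty$ as $r\to0$, and the same is true with closed balls.
\item[(c)] If a family of closed balls contains arbitrarily small balls centred at $\sigma$-a.e.\ point, then countably many disjoint members of it cover $\sigma$-almost all of $\Omega$.
\item[(d)] If $\partial\Omega$ is Lipschitz, $u$ has an extension $u\colon\Rd\to\{-1,1\}$ with $|Du|(\Rd)<+\infty$ and $|Du|(\partial\Omega)=0$.
\end{itemize}
\end{theorem}

Parts (a)--(c) are contained in the theorems of De Giorgi, Besicovitch, and Vitali--Besicovitch \cite[Theorems 3.59, 2.22, 2.19]{AFP}. For (d), take an extension $\widetilde u\in BV(\Rd)$ with $|D\widetilde u|(\partial\Omega)=0$ \cite[Proposition 3.21]{AFP}. By the coarea formula, $2\chi_{\{\widetilde u>t\}}-1$ has the required properties for a.e.\ $t\in(0,1)$.

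We also use that bounded sequences in $BV_{\rm loc}$ are precompact in $L^1_{\rm loc}$ \cite[Theorem 3.23]{AFP}. Finally, for a standard mollifier $\rho_\e$ supported in $B_\e$, a function $u\in BV_{\rm loc}(\Rd)$, and a compact set $K$, we have \cite[Lemma 3.24]{AFP}
\begin{equation}\label{mollifier}
\int_K|u*\rho_\e-u|\,dx\leq\e|Du|(K+B_{2\e}).
\end{equation}

\smallskip
$\mathbf\Gamma$\textbf{-convergence.} The convergence in Theorem \ref{main} means that, for each sequence $\e_n\to0^+$, the conclusions of Propositions \ref{liminf} and \ref{limsup} hold.

\section{Interpolation}

In this section we prove Theorem \ref{interpolation}, starting from a two-well Poincar\'e inequality.

\begin{lemma}\label{twowell}
Assume {\rm(H2)}. For every open cube $Q$ of side $\e$ and every $u\in H^k(Q)$ there is $s\in\{-1,1\}$ such that
\[
\frac1\e\int_Q|u-s|^2\,dx+\sum_{\ell=1}^kD^\ell_\e(u,Q)\leq CE_\e(u,Q).
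\]
\end{lemma}

\begin{proof}
All tensor norms are equivalent to the Euclidean ones, so after a similarity we may take $\e=1$ and $Q=(0,1)^d$. All norms below are taken on $Q$. Let $\mathcal P$ be the finite-dimensional space of polynomials of degree less than $k$. A product of non-zero polynomials is non-zero, so compactness of the unit sphere of $\mathcal P$ gives
\[
\|p_1\|_{L^\infty}\|p_2\|_{L^\infty}\leq C\|p_1p_2\|_{L^2}\qquad\text{for all }p_1,p_2\in\mathcal P.
\]
Given $p\in\mathcal P$, choose $s\in\{-1,1\}$ with $\|p-s\|_{L^\infty}\leq\|p+s\|_{L^\infty}$. Then we have $|p|+1=\max\{|p-1|,|p+1|\}\leq\|p+s\|_{L^\infty}$ on $Q$, and therefore
\[
\|p-s\|_{L^\infty}\|p+s\|_{L^\infty}\leq C\|p^2-1\|_{L^2}\leq C\bigl\||p|-1\bigr\|_{L^2}\|p+s\|_{L^\infty}.
\]
We divide by $\|p+s\|_{L^\infty}\geq1$ and use the equivalence of norms on $\mathcal P$ to get
\[
\|p-s\|_{H^k}\leq C\bigl\||p|-1\bigr\|_{L^2}.
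\]
Now take the $p\in\mathcal P$ for which all derivatives of $u-p$ of order $0,\dots,k-1$ have zero mean. The Poincar\'e inequality, applied $k$ times, yields $\|u-p\|_{H^k}\leq C\|\nabla^{(k)}u\|_{L^2}$. Since $\bigl||p|-1\bigr|\leq\bigl||u|-1\bigr|+|u-p|$, we obtain
\[
\|u-s\|_{H^k}\leq\|u-p\|_{H^k}+C\bigl\||p|-1\bigr\|_{L^2}\leq C\|\nabla^{(k)}u\|_{L^2}+C\bigl\||u|-1\bigr\|_{L^2}.
\]
Squaring and using (H2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interpolation}]
The cubes of a grid of side $\e$ that meet $\Omega_\e$ lie in $\Omega$. Summing Lemma \ref{twowell} over them, we find
\begin{equation}\label{interior}
D^\ell_\e(u,\Omega_\e)\leq CE_\e(u,\Omega)\qquad\text{for }\ell=1,\dots,k-1.
\end{equation}

To reach the boundary, put $h:=2d\e$. We claim that, if $\e$ is small depending on $\Omega$, for every $x\in\Omega\setminus\Omega_\e$ there is $\xi\in\{\pm e_1,\dots,\pm e_d\}$ such that
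\begin{equation}\label{segment}
[x,x+h\xi]\subset\Omega\qquad\text{and}\qquad x+h\xi\in\Omega_\e.
\end{equation}
Indeed, $\partial\Omega$ is compact and $C^1$. Hence there is $r_0>0$ such that, for each $y\in\partial\Omega$ with inner unit normal $n$, the cone $\{z:|z-y|<r_0,\ 3\sqrt d\,(z-y)\cdot n>|z-y|\}$ lies in $\Omega$. Let $y$ be a boundary point nearest to $x$, so that $x=y+tn$ with $0<t\leq\sqrt d\,\e$, and choose $\xi$ with $\xi\cdot n\geq1/\sqrt d$. If $0\leq\tau\leq h$ and $|z-(x+\tau\xi)|\leq\tau/(2\sqrt d)$, then
\[
(z-y)\cdot n\geq t+\frac{\tau}{2\sqrt d}\qquad\text{and}\qquad|z-y|\leq t+\frac32\tau\leq4d\e.
\]
So $z$ belongs to the cone as soon as $4d\e<r_0$. As $h/(2\sqrt d)=\sqrt d\,\e$, this proves the claim.

For $f\in H^1(\Omega)$ and a.e.\ $x$ satisfying \eqref{segment},
\[
|f(x)|^2\leq2|f(x+h\xi)|^2+2h\int_0^h|\nabla f(x+\tau\xi)|^2\,d\tau.
\]
We integrate over these $x$ and sum over the $2d$ directions, obtaining
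\[
\int_\Omega|f|^2\,dx\leq C\int_{\Omega_\e}|f|^2\,dx+C\e^2\int_\Omega|\nabla f|^2\,dx,
\]
where $C$ depends only on $d$. We apply this to the derivatives of $u$ of order $\ell<k$ and use \eqref{interior}:
\[
D^\ell_\e(u,\Omega)\leq CE_\e(u,\Omega)+CD^{\ell+1}_\e(u,\Omega).
\]
Since $D^k_\e\leq E_\e$, downward induction on $\ell$ gives $D^\ell_\e(u,\Omega)\leq CE_\e(u,\Omega)$ with $C$ independent of $\Omega$. The theorem thus holds with $q^*_\ell=1/C$.
\end{proof}

\begin{remark}\label{cubes}
A cube $Q$ of side at least $\e$ can be tiled by cubes whose common side lies in $[\e/2,\e]$. Lemma \ref{twowell} then gives $D^\ell_\e(u,Q)\leq CE_\e(u,Q)$, which is the inequality asked for in \cite[Remark 3.6]{BDT}.
\end{remark}

Hypothesis (Q) is used only through the next corollary, whose derivation is that of \cite[Corollary 3.7]{BDT}.

\begin{corollary}\label{coercivity}
Assume {\rm(H2)} and {\rm(Q)}. There is $\delta>0$ such that, for every bounded open set $U$ with $C^1$ boundary and all $\e$ small enough depending on $U$,
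\[
F_\e(u,U)\geq\delta G_\e(u,U)\qquad\text{for all }u\in H^k(U).
\]
\end{corollary}

\begin{proof}
Choose $\tau\in(0,1)$ so small that $c_\ell:=q_\ell+(1-\tau)^2\alpha_\ell q^*_\ell>0$ for $\ell\in\mathcal N$, and let $c_\ell:=q_\ell>0$ for the other indices $\ell<k$. Theorem \ref{interpolation} gives $E_\e\geq\sum_{\ell\in\mathcal N}\alpha_\ell(1-\tau)q^*_\ell D^\ell_\e$ on $U$ for small $\e$. Hence
\[
F_\e=\tau E_\e+(1-\tau)E_\e+\sum_{\ell<k}q_\ell D^\ell_\e\geq\tau E_\e+\sum_{\ell<k}c_\ell D^\ell_\e.\qedhere
\]
\end{proof}

\section{Compactness}

Theorem \ref{compactness} follows at once from Corollary \ref{coercivity} and the next proposition.

\begin{proposition}\label{compactE}
Assume {\rm(H2)} and let $\Omega$ be bounded and open. If $\e_n\to0^+$ and $u_n\in H^k(\Omega)$ satisfy $E_{\e_n}(u_n,\Omega)\leq M$, then a subsequence of $\{u_n\}_n$ converges in $L^2(\Omega)$ to some $u\in BV(\Omega;\{-1,1\})$ with $|Du|(\Omega)\leq CM$.
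\end{proposition}

\begin{proof}
Write $\e=\e_n$. In a grid of side $\e/3$, consider the cubes $Q$ whose closure meets $\Omega_\e$. The concentric cubes $\widehat Q$ of side $\e$ lie in $\Omega$, and each point belongs to at most $3^d$ of them. Let $s_Q$ be the well that Lemma \ref{twowell} assigns to $u_n$ on $\widehat Q$. Define $v_n:=s_Q$ on each such $Q$, and $v_n:=1$ elsewhere.

If two of these cubes $Q,Q'$ share a face, then $Q\subset\widehat Q\cap\widehat Q'$. Since $|s_Q-s_{Q'}|\in\{0,2\}$,
\[
\e^{d-1}|s_Q-s_{Q'}|\leq\frac C\e\int_Q\bigl[|u_n-s_Q|^2+|u_n-s_{Q'}|^2\bigr]\,dx\leq C\bigl(E_\e(u_n,\widehat Q)+E_\e(u_n,\widehat Q')\bigr).
\]
Summing over the faces, we get $|Dv_n|(\Omega_{\e_n})\leq CM$. A subsequence of $\{v_n\}_n$ therefore converges in $L^1_{\rm loc}(\Omega)$ to a function $u$ with values in $\{-1,1\}$, and $|Du|(\Omega)\leq CM$ by lower semicontinuity. As $|v_n|=1$, the convergence holds in $L^2(\Omega)$.

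Finally, we use Lemma \ref{twowell} in $\Omega_{\e_n}$, and the bound $|u_n-v_n|^2\leq2(|u_n|-1)^2+8\leq 2W(u_n)+8$ in the rest of $\Omega$. This gives
\[
\int_\Omega|u_n-v_n|^2\,dx\leq CM\e_n+8\Ld(\Omega\setminus\Omega_{\e_n})\to0.\qedhere
\]
\end{proof}

\section{Analysis of the cell problem}

From here on, the hypotheses of Theorem \ref{main} are in force and a sequence $\e_n\to0^+$ is fixed. The aim of this section is Proposition \ref{covering}. We first show that $g$ can be computed on balls, by the usual tiling argument (compare \cite[Proposition 2.4]{BDT}).

\begin{lemma}\label{ball}
For all $\nu\in\Sd$ and $r>0$ we have $0\leq g(\nu)\leq C$ and
\[
\lim_{\e\to0}m_\e(\ub^\nu_\e,B_r)=\omega r^{d-1}g(\nu).
\]
\end{lemma}

\begin{proof}
The bound $g\leq C$ follows from \eqref{profile}. Fix a real number $\gamma>g(\nu)$ and $\overline\e\in(0,1)$ with $m_{\overline\e}(\ub^\nu_{\overline\e},Q^\nu)<\gamma$. Put $t:=\e/\overline\e$ and tile the slab $\{|x\cdot\nu|<t/2\}$ by translates of $tQ^\nu$ centred on $\nu^\perp$. Outside the slab, $\ub^\nu_\e$ carries no energy.

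Let $U$ be bounded and open with $\Hd(\partial U\cap\nu^\perp)=0$. Let $N$ be the number of tiles contained in $U$, and $N'$ the number of the other tiles meeting $U$. The latter lie within distance $\sqrt d\,t$ of $\partial U$, so $N't^{d-1}\to0$ and $Nt^{d-1}\to\Hd(U\cap\nu^\perp)$ as $\e\to0$. By \eqref{scaling}--\eqref{profile} we have $m_\e(\ub^\nu_\e,U)\leq Nt^{d-1}\gamma+CN't^{d-1}$, whence
\begin{equation}\label{tiling}
\limsup_{\e\to0}m_\e(\ub^\nu_\e,U)\leq\gamma\,\Hd(U\cap\nu^\perp).
\end{equation}
For $U=B_r$ the left-hand side is non-negative by Corollary \ref{coercivity}. Thus $g(\nu)\geq0$, and \eqref{tiling} holds with $\gamma=g(\nu)$. This bounds the upper limit as required.

For the lower limit we may assume $r=1/4$, by \eqref{scaling}. From \eqref{density} and \eqref{pasting},
\[
g(\nu)\leq m_\e(\ub^\nu_\e,B_r)+m_\e(\ub^\nu_\e,Q^\nu\setminus\overline B_r).
\]
By \eqref{tiling}, the last term has upper limit at most $(1-\omega r^{d-1})g(\nu)$, and the conclusion follows.
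\end{proof}

The next lemma estimates the cost of changing the boundary datum. It is the only place where (H3) is needed.

\begin{lemma}\label{gluing}
Let $r>0$, $\theta\in(0,1/2)$, and $S:=B_r\setminus\overline B_{(1-\theta)r}$. Let $a_n,b_n\in H^k(B_r)$ converge in $L^2(B_r)$ to $a$ and $b$, with $G_{\e_n}(a_n,B_r)$ and $G_{\e_n}(b_n,B_r)$ bounded. Then, as $n\to+\infty$,
\[
m_{\e_n}(b_n,B_r)\leq m_{\e_n}(a_n,B_{(1-\theta)r})+C\Lambda+C\theta r^{d-1}+\frac{C_\theta}{r}\int_S|a-b|^2\,dx+o(1),
\]
where $\Lambda:=\limsup_n\bigl(G_{\e_n}(a_n,S)+G_{\e_n}(b_n,S)\bigr)$.
\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Write $\e=\e_n<1$ and
\[
X_n(U):=G_\e(a_n,U)+G_\e(b_n,U)+\frac1\e\int_U|a_n-b_n|^2\,dx.
\]
Divide $S$ into $\lceil1/\e\rceil$ concentric layers of equal width, which lies between $\theta\e/2$ and $\theta\e$. One of these layers, $L$, satisfies
\[
X_n(L)\leq\e X_n(S)=\int_S|a-b|^2\,dx+o(1).
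\]
Let $\phi$ be a smooth radial function with values in $[0,1]$ that passes from $1$ to $0$ strictly inside $L$ and satisfies $|\nabla^{(j)}\phi|_j\leq C_\theta\e^{-j}$ for $j\leq k$. Set $w_n:=b_n+\phi(a_n-b_n)$.

Since $|w_n|\leq\max\{|a_n|,|b_n|\}$, (H3) gives $W(w_n)\leq W(a_n)+W(b_n)+1$. By the Leibniz rule, for $1\leq\ell\leq k$,
\[
\e^\ell|\nabla^{(\ell)}w_n|_\ell\leq C_\theta\Bigl(|a_n-b_n|+\sum_{j=1}^\ell\e^j\bigl(|\nabla^{(j)}a_n|_j+|\nabla^{(j)}b_n|_j\bigr)\Bigr).
\]
Therefore $G_\e(w_n,L)\leq C_\theta X_n(L)+\Ld(L)/\e\leq C_\theta X_n(L)+C\theta$. On each side of $L$ the function $w_n$ equals $a_n$ or $b_n$, so $G_\e(w_n,S\setminus L)\leq\Lambda+o(1)$. Finally, $w_n=b_n$ near $\partial B_1$ and $w_n=a_n$ in $B_{1-\theta}$, so \eqref{pasting} yields
\[
m_\e(b_n,B_1)=m_\e(w_n,B_1)\leq m_\e(a_n,B_{1-\theta})+CG_\e(w_n,S).\qedhere
\]
\end{proof}

For the shell $S$ of the lemma, \eqref{profile} implies
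\begin{equation}\label{shell}
\limsup_{\e\to0}G_\e(\ub^\nu_\e,S)\leq C\theta r^{d-1}.
\end{equation}

\begin{corollary}\label{continuity}
The function $g$ is continuous on $\Sd$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{gluing} with $r=1$, $a_n=\ub^\nu_{\e_n}$, and $b_n=\ub^{\nu'}_{\e_n}$. In $B_1$, the limits $u_0^\nu$ and $u_0^{\nu'}$ differ only where $|x\cdot\nu|\leq|\nu-\nu'|$. Lemma \ref{ball} and \eqref{shell} then give $g(\nu')\leq g(\nu)+C\theta+C_\theta|\nu-\nu'|$. The roles of $\nu$ and $\nu'$ can be exchanged, and $\theta$ is arbitrary.
\end{proof}

In particular, $F_0$ is well defined. We can now prove the statement behind both bounds.

\begin{proposition}\label{covering}
Let $u_n\in H^k(\Omega)$ converge in $L^2(\Omega)$ to $u=2\chi_A-1\in BV(\Omega;\{-1,1\})$, with $G_{\e_n}(u_n,\Omega)$ bounded. Suppose that, for some finite positive Borel measure $\lambda$ on $\Omega$,
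\begin{equation}\label{domination}
\limsup_{n\to+\infty}G_{\e_n}(u_n,K)\leq\lambda(K)\qquad\text{for every compact }K\subset\Omega.
\end{equation}
Then for every $\eta>0$ there are open balls $B^1,\dots,B^N$, with disjoint closures contained in $\Omega$, whose union $V$ satisfies
\[
\Ld(V)\leq\eta,\qquad|Du|(\Omega\setminus V)\leq\eta,\qquad\limsup_{n\to+\infty}\Bigl|\sum_{i=1}^Nm_{\e_n}(u_n,B^i)-F_0(u,\Omega)\Bigr|\leq\eta.
\]
\end{proposition}

\begin{proof}
Let $\sigma$ be as in Theorem \ref{bv}.

{\it Step 1.} We show that, for $\sigma$-a.e.\ $x$,
\begin{equation}\label{blowup}
\lim_{r\to0}\,\limsup_{n\to+\infty}\bigl|r^{1-d}m_{\e_n}(u_n,B_r(x))-\omega g(\nu_A(x))\bigr|=0.
\end{equation}
Take a point $x$ at which (a) and (b) of Theorem \ref{bv} hold, and let $c:=\lim_{r\to0}r^{1-d}\lambda(B_r(x))$. We may assume $x=0$, and we write $\nu:=\nu_A(0)$. Fix $\theta\in(0,1/2)$ and $r$ with $\overline B_r\subset\Omega$. Apply Lemma \ref{gluing} to the sequences $u_n$ and $\ub^\nu_{\e_n}$, once in each order. By Lemma \ref{ball}, \eqref{shell}, and \eqref{domination},
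\begin{align*}
\limsup_{n\to+\infty}m_{\e_n}(u_n,B_r)&\leq\omega r^{d-1}g(\nu)+R(r),\\
\liminf_{n\to+\infty}m_{\e_n}(u_n,B_{(1-\theta)r})&\geq\omega r^{d-1}g(\nu)-R(r),
\end{align*}
where
\[
R(r):=C\lambda\bigl(\overline B_r\setminus B_{(1-\theta)r}\bigr)+C\theta r^{d-1}+\frac{C_\theta}{r}\int_{B_r}|u-u_0^\nu|^2\,dy.
\]
The choice of $x$ gives
\[
\lim_{r\to0}r^{1-d}R(r)=Cc\bigl(1-(1-\theta)^{d-1}\bigr)+C\theta\leq C(1+c)\theta.
\]
Divide the first inequality by $r^{d-1}$ and the second by $((1-\theta)r)^{d-1}$. Letting $r\to0$ and then $\theta\to0$, we obtain \eqref{blowup}.

{\it Step 2.} The measure $\mu:=g(\nu_A)\sigma$ satisfies $0\leq\mu\leq C\sigma$ and $\mu(\Omega)=F_0(u,\Omega)$. Fix $\eta'>0$. We combine \eqref{blowup} with Theorem \ref{bv}(b), applied to $\mu$ and to $\sigma$. For $\sigma$-a.e.\ $x$, we find arbitrarily small balls $B$ centred at $x$ such that $\overline B\subset\Omega$ and
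\[
\sigma(\partial B)=0,\qquad\Ld(B)\leq\eta'\sigma(B),\qquad\limsup_{n\to+\infty}|m_{\e_n}(u_n,B)-\mu(B)|\leq\eta'\sigma(B).
\]
By Theorem \ref{bv}(c), finitely many of them have disjoint closures and a union $V$ with $\sigma(\Omega\setminus V)\leq\eta'$. Summing over these balls, we see that the three quantities in the statement are at most $\eta'\sigma(\Omega)$, $2\eta'$, and $\eta'\sigma(\Omega)+C\eta'$, respectively. It suffices to take $\eta'$ small.
\end{proof}

\section{Lower bound}

The first half of Theorem \ref{main} is the following.

\begin{proposition}\label{liminf}
If $u_n\to u$ in $L^2(\Omega)$, then $F_0(u,\Omega)\leq\liminf_{n\to+\infty}F_{\e_n}(u_n,\Omega)$.
\end{proposition}

\begin{proof}
We may assume that the lower limit is a limit and is less than $+\infty$. After discarding finitely many terms, $G_{\e_n}(u_n,\Omega)$ is bounded by Corollary \ref{coercivity}, and so $u\in BV(\Omega;\{-1,1\})$ by Proposition \ref{compactE}. Along a subsequence, the positive measures $G_{\e_n}(u_n,\cdot)$ converge weakly$^*$ in $\Omega$ to a finite measure $\lambda$, which then satisfies \eqref{domination}.

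Given $\eta>0$, take the balls of Proposition \ref{covering}. The open set $\Omega\setminus\overline V$ has $C^1$ boundary, so Corollary \ref{coercivity} gives $F_{\e_n}(u_n,\Omega\setminus\overline V)\geq0$ for large $n$. Consequently,
\[
F_{\e_n}(u_n,\Omega)\geq\sum_{i=1}^NF_{\e_n}(u_n,B^i)\geq\sum_{i=1}^Nm_{\e_n}(u_n,B^i)\geq F_0(u,\Omega)-\eta-o(1).
\]
Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\section{Upper bound}

It remains to construct recovery sequences and to check that $g>0$.

\begin{proposition}\label{limsup}
For every $u\in L^2(\Omega)$ there is a sequence $v_n\to u$ in $L^2(\Omega)$ such that $\limsup_{n\to+\infty}F_{\e_n}(v_n,\Omega)\leq F_0(u,\Omega)$.
\end{proposition}

\begin{proof}
We may assume $u\in BV(\Omega;\{-1,1\})$, and we extend $u$ to $\Rd$ as in Theorem \ref{bv}(d). Fix once and for all $\psi\in C^\infty(\R;[-1,1])$ with $\psi(t)=\sgn t$ for $|t|\geq1/2$, and set
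\[
u_n:=\psi(u*\rho_{\e_n}).
\]
Then $u_n\to\psi(u)=u$ in $L^2(\Omega)$. Since $|u_n|\leq1$ and $|\nabla^{(\ell)}u_n|_\ell\leq C\e_n^{-\ell}$, the integrand of $G_{\e_n}(u_n,\cdot)$ is at most $C/\e_n$. It vanishes where $|u*\rho_{\e_n}|>1/2$, while at all other points $|u*\rho_{\e_n}-u|\geq1/2$. By \eqref{mollifier}, for every compact $K\subset\Rd$,
\begin{equation}\label{crude}
\limsup_{n\to+\infty}G_{\e_n}(u_n,K)\leq\limsup_{n\to+\infty}\frac C{\e_n}\int_K|u*\rho_{\e_n}-u|\,dx\leq C|Du|(K).
\end{equation}

Thus Proposition \ref{covering} applies with $\lambda=C|Du|$. Given $\eta>0$, take the corresponding balls. For large $n$, define $v_n\in H^k(\Omega)$ as $u_n$ outside $V$, and in each $B^i$ as a competitor for $m_{\e_n}(u_n,B^i)$ whose energy is within $1/n$ of the infimum. Using \eqref{crude} with $K=\overline\Omega\setminus V$ and recalling that $|Du|(\partial\Omega)=0$, we get
\[
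\limsup_{n\to+\infty}F_{\e_n}(v_n,\Omega)\leq F_0(u,\Omega)+\eta+C|Du|(\Omega\setminus V)\leq F_0(u,\Omega)+C\eta.
\]
Corollary \ref{coercivity} now shows that $\int_\Omega W(v_n)\,dx\to0$. Since $|v_n-u|^2\leq2W(v_n)+8$ in $V$ and $v_n=u_n$ elsewhere,
\[
\limsup_{n\to+\infty}\int_\Omega|v_n-u|^2\,dx\leq8\Ld(V)\leq8\eta.
\]
A diagonal argument as $\eta\to0$ yields the required sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{liminf} and \ref{limsup} give the $\Gamma$-convergence, and Corollary \ref{continuity} the continuity of $g$. For positivity, take a recovery sequence $v_n$ for $u_0^\nu$ in $B_1$. Corollary \ref{coercivity} gives $\limsup_nE_{\e_n}(v_n,B_1)\leq\omega g(\nu)/\delta$. By Proposition \ref{compactE},
\[
2\omega=|Du_0^\nu|(B_1)\leq C\omega g(\nu)/\delta,
\]
so $g\geq2\delta/C>0$.
\end{proof}

\begin{remark}\label{periodic}
Let $\mathcal A^\nu_{\rm per}$ be the class of $v\in H^k_{\rm loc}(\Rd)$ that are $1$-periodic along the edges of $Q^\nu$ orthogonal to $\nu$ and equal $\pm1$ near the hyperplanes $\{x\cdot\nu=\pm1/2\}$. Then, as anticipated in the introduction of \cite{BDT},
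\[
g(\nu)=\inf\{F_\e(v,Q^\nu):v\in\mathcal A^\nu_{\rm per},\ 0<\e<1\}.
\]
Every competitor in \eqref{density} extends to an element of $\mathcal A^\nu_{\rm per}$, which gives the inequality $\geq$. Conversely, let $v\in\mathcal A^\nu_{\rm per}$ have finite energy on $Q^\nu$, redefine it as $u_0^\nu$ for $|x\cdot\nu|\geq1/2$, and put $v_t(x):=v(x/t)$. Counting tiles as in Lemma \ref{ball}, we see that $v_t\to u_0^\nu$ in $L^2(B_1)$ and $F_{t\e}(v_t,B_1)\to\omega F_\e(v,Q^\nu)$ as $t\to0$. Proposition \ref{liminf} then gives $g(\nu)\leq F_\e(v,Q^\nu)$.
\end{remark}

\end{document}
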